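\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{On Mahler's transcendence measure for $e$ in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exponent in the transcendence measure for $e$ is asymptotic to the degree $m$ as soon as $\log\log H$ is large compared with $\sqrt m\log m$. The measures of Mahler, Hata and their successors give this only when $\log\log H$ is large compared with $m\log m$. We also replace $\exp(cd^n\log d)$ by $\exp(cd^{n/2}\log d)$ in the quantitative Lindemann--Weierstrass theorem. Both results come from one explicit inequality for subspaces defined over a number field.
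\end{abstract}

\maketitle

\section{Introduction}

For $m\ge1$ and $H\ge3$, denote by $\omega(m,H)$ the infimum of all $r>0$ such that
\[
|\lambda_0+\lambda_1e+\ldots+\lambda_me^m|>H^{-r}
\]
whenever $\lambda_0,\ldots,\lambda_m$ are integers, not all zero, with $|\lambda_1|,\ldots,|\lambda_m|\le H$. The box principle gives $\omega(m,H)\ge m$ for integral $H$. The basic question is for which pairs $(m,H)$ this lower bound is close to the truth.

After the work of Borel \cite{Borel} and Popken \cite{Popken}, Mahler \cite{Mahler32} proved that
\begin{equation}\label{mahler}
\omega(m,H)\le m+\frac{c\,m^2\log(m+1)}{\log\log H}
\end{equation}
when $H$ is large in terms of $m$. Khassa and Srinivasan \cite{KS} obtained $c=98$. Hata \cite{Hata} reached $c=1$ in the range $\log H\ge\max\{(m!)^{3\log m},e^{24}\}$. Ernvall-Hyt\"onen, Matala-aho and Sepp\"al\"a \cite{EMS} made Hata's common factors explicit. For $m\ge5$ they obtained a constant slightly below $1$ in the range $\log H\ge se^s$, where $s=m(\log m)^2$. None of these refinements changes the order of the error term, which is $o(m)$ only when $\log\log H$ is large compared with $m\log m$.

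Gel'fond's method covers all heights, at the price of a larger exponent. Nesterenko and Waldschmidt \cite{NW} showed that $\log|P(e)|\ge-1.3\cdot10^5m^2(\log L+m)$ for non-zero integer polynomials of degree at most $m$ and length at most $L$, where $L\ge3$. Their main theorem, too, gives an exponent of order $m$ only when $\log\log H$ is at least of order $m\log m$.

Our first result lowers this threshold to $\sqrt m\log m$ and keeps the optimal leading term.

\begin{theorem}\label{thm:e}
Let $m\ge1$ and $0<\eps\le1$. Then $\omega(m,H)\le(1+\eps)m$ whenever
\[
\log\log H\ge\bigl(500\sqrt m\,\eps^{-3/2}+13000\,\eps^{-3}\bigr)\log(3m).
\]
In particular, with $\ell=\log\log H/\log(3m)$, we have
\begin{equation}\label{newbound}
\omega(m,H)\le m+m\max\Bigl\{100\Bigl(\frac m{\ell^2}\Bigr)^{1/3},\ \frac{30}{\ell^{1/3}}\Bigr\},
\end{equation}
provided that the maximum is at most $1$.
\end{theorem}

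At the lower end of the range of \cite{EMS}, the error term in \eqref{mahler} has order $m/\log m$, while that in \eqref{newbound} is $O(m^{2/3})$. More generally, the error term in \eqref{newbound} has the smaller order as long as $\log\log H=o(m^{3/2}\log m)$. We have not optimised the numerical constants.

The same threshold appears in the Lindemann--Weierstrass theorem. Let $\alpha_1,\ldots,\alpha_n$ be algebraic and linearly independent over $\Q$. Ably \cite{Ably} proved that
\begin{equation}\label{ably}
\log|P(e^{\alpha_1},\ldots,e^{\alpha_n})|\ge-c_1d^n\bigl(\log H+\exp(c_2d^n\log(d+1))\bigr)
\end{equation}
for non-zero integer polynomials of degree at most $d$ and height at most $H$. Sert \cite{Sert} and Roy \cite{Roy} gave fully explicit versions, with the same power of $d$ in the exponential. We halve that power.

\begin{theorem}\label{thm:LW}
There are effective constants $c_1,c_2$, depending only on $\alpha_1,\ldots,\alpha_n$, such that
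\[
\log|P(e^{\alpha_1},\ldots,e^{\alpha_n})|\ge-c_1d^n\bigl(\log H+\exp(c_2d^{n/2}\log(d+1))\bigr)
\]
for all $d,H\ge1$ and all non-zero $P\in\Z[X_1,\ldots,X_n]$ of degree at most $d$ and height at most $H$.
\end{theorem}

Both theorems are deduced from Theorem \ref{thm:main}, applied to a space $W$ of $k$ independent multiples of $P$. Passing to multiples is Siegel's device \cite{Siegel}; their number is optimised for another purpose in \cite{FR}. We use an interpolation determinant in the sense of Laurent \cite{Laurent91}, as do \cite{NW} and \cite{Sert}. Our zero estimate is the classical Wronskian argument, compare \cite[Lemma 2]{NW}.

The saving comes from the shape of the determinant. It combines vanishing of order $T$ at $z=0$ with contact of order $S$ with the whole of $W$ at $z=1$. The polynomials are expanded around $z=1$, so factorial denominators occur only in the rows coming from $z=0$. The gain is then a multiple of $ST\log T$, and the secondary losses are $T^2+kS^2$ times a logarithm of the dimension. They are balanced by $T\approx S\sqrt k$, which is the source of the square root.

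Two limitations should be stated. We do not prove the expected bound $\omega(m,H)=O(m)$ for all $H\ge e^m$, which would give $e$ transcendence type $2$. Also, for fixed $m$ and $H\to\infty$, the bound \eqref{mahler} remains better than \eqref{newbound}.

Theorem \ref{thm:e} holds over imaginary quadratic fields and extends to powers of $e$; see Theorem \ref{thm:powers}. An explicit form of Theorem \ref{thm:LW} is given in Theorem \ref{thm:LWexplicit}.

\section{Main result}

Let $K\subset\C$ be a number field with ring of integers $\Z_K$. Put
\[
\delta=[K:\Q]\ \text{ if }K\subset\R,\qquad \delta=\tfrac12[K:\Q]\ \text{ otherwise}.
\]
Thus $\delta=1$ when $K$ is $\Q$ or an imaginary quadratic field.

Let $\gamma_1,\ldots,\gamma_N$ be distinct elements of $K$. We call a real number $G\ge\max\{N,3\}$ \emph{admissible} if all conjugates of the $\gamma_j$ have modulus at most $G-1$, and there is a positive integer $q\le G$ with $q\gamma_j\in\Z_K$ for all $j$.

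For a subspace $W\subset K^N$ of dimension $k\ge1$, let $H(W)$ be its absolute height, recalled in Section \ref{sec:prelim}. Put
\[
\eta(W)=\max\bigl\{|x_1e^{\gamma_1}+\ldots+x_Ne^{\gamma_N}|:\ x\in\C W,\ \|x\|=1\bigr\},
\]
where $\C W$ is the complex span of $W$ and $\|\cdot\|$ is the Euclidean norm. Finally, put
\[
\rho=1-\frac kN,\qquad \beta=1-\delta\rho.
\]

\begin{theorem}\label{thm:main}
Suppose that $G$ is admissible, $\beta>0$ and $0<\eps\le1$. If $\HH\ge H(W)$ and
\[
\log\log\HH\ge\frac{45\delta}{\beta\eps}\Bigl(\sqrt k+\frac4\eps\Bigr)\log G,
\]
then
\[
\eta(W)>\HH^{-(1+\eps)\delta/\beta}.
\]
\end{theorem}

For $K=\Q$ we have $\delta/\beta=N/k$. This is the Dirichlet exponent of the problem, see \cite{Laurent09}. The point of the theorem is that the dimension enters the condition on $\HH$ only through $\sqrt k\log G$, as long as $\beta$ stays away from $0$.

\section{Preliminaries, lemmas and notation}\label{sec:prelim}

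For a place $v$ of $K$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value on $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. The $n_v$ over any one place of $\Q$ add up to $1$. The place $v_0$ given by the inclusion $K\subset\C$ has $n_{v_0}=1/\delta$.

We write $\|\cdot\|_v$ for the Euclidean norm if $v$ is Archimedean, and for the maximum norm otherwise. If $\mathbf p$ is the vector of $k\times k$ minors of a basis of $W$, then the height of $W$ (Schmidt \cite{Schmidt}) is
\[
H(W)=\prod_v\|\mathbf p\|_v^{n_v}.
\]

The following criterion is the core of the paper.

\begin{proposition}\label{criterion}
Let $G$ be admissible, and let $S,T$ be integers with $N^2\le S\le T$ and $T\ge G^8$. If $\eta(W)\le T^{-S-T}$, then
\begin{equation}\label{keyineq}
\frac\beta\delta\,T\log T\le\log H(W)+\Bigl(2kS+\frac{10T^2}S\Bigr)\log G.
\end{equation}
\end{proposition}

For $J\subset\{1,\ldots,N\}$, let $K^J$ be the corresponding coordinate subspace and put $W_J=W\cap K^J$. We call $W$ \emph{balanced} if $\dim W_J\le k|J|/N$ for all $J$.

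\begin{lemma}\label{reduction}
It suffices to prove Proposition \ref{criterion} for balanced subspaces.
\end{lemma}

\begin{proof}
As in the first step of a Harder--Narasimhan filtration, choose a non-empty $J$ for which $\dim W_J/|J|$ is maximal, and put $k'=\dim W_J$. Then $W_J$ is a balanced subspace of $K^J$. Replace $W$ by $W_J$ and keep only the $\gamma_j$ with $j\in J$. Then $G$ stays admissible, the numbers $N$, $k$ and $\eta$ do not increase, and $\beta$ does not decrease. So we only need to check that $H(W_J)\le H(W)$.

The image of $W$ in the coordinates outside $J$ has dimension $k-k'$. Choose a set $I$ of $k-k'$ of these coordinates on which the image projects isomorphically. Complete a basis of $W_J$ to a basis of $W$ by vectors whose $I$-coordinates form the identity matrix. The minors of this basis indexed by $I\cup I'$, with $I'\subset J$, are up to sign the minors of the basis of $W_J$. Hence $H(W_J)\le H(W)$.
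\end{proof}

In Sections \ref{sec:forms}--\ref{sec:arch}, $W$ is balanced and $G,S,T$ are as in Proposition \ref{criterion}. We put
\begin{equation}\label{defD}
D=\Bigl\lfloor\frac TN+\rho(S-N)\Bigr\rfloor,\qquad L=\max\{S,D\}.
\end{equation}
Since $0\le\rho\le1-1/N$, we have $1\le D\le L\le T$.

\section{Hermite--Pad\'e type linear forms}\label{sec:forms}

Let $V$ be the $K$-vector space of sequences $\mathbf w=(w_0,\ldots,w_{L-1})$ with
\[
w_\nu\in W\quad(0\le\nu<S),\qquad w_\nu\in K^N\quad(S\le\nu<L).
\]
Its dimension is $kS+N(L-S)$. For $0\le a<L$ and $1\le j\le N$, define the linear form
\begin{equation}\label{defB}
B_{a,j}=\sum_{\nu=0}^a\binom a\nu(-\gamma_j)^{a-\nu}w_{\nu,j}
\end{equation}
on $V$, and put
\[
A_j(z)=\sum_{a=0}^{L-1}B_{a,j}\frac{(z-1)^a}{a!},\qquad
f_j(z)=A_j(z)e^{\gamma_j(z-1)},\qquad
R(z)=\sum_{j=1}^NA_j(z)e^{\gamma_jz}.
\]
By Leibniz's rule, $A_j$ agrees with $e^{-\gamma_j(z-1)}\sum_\nu w_{\nu,j}(z-1)^\nu/\nu!$ modulo $(z-1)^L$. Therefore
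\begin{equation}\label{jets}
f_j^{(\nu)}(1)=w_{\nu,j},\qquad R^{(\nu)}(1)=\sum_{j=1}^Nw_{\nu,j}e^{\gamma_j}\qquad(0\le\nu<L).
\end{equation}
The derivatives $C_\tau=R^{(\tau)}(0)$ are linear forms on $V$ defined over $K$, because
\begin{equation}\label{defC}
C_\tau=\sum_{j=1}^N\sum_{b=0}^\tau\binom\tau b\gamma_j^{\tau-b}A_j^{(b)}(0),\qquad
A_j^{(b)}(0)=\sum_{b\le a<L}\frac{(-1)^{a-b}}{(a-b)!}B_{a,j}.
\end{equation}

We call the $B_{a,j}$ with $D\le a<L$ the \emph{degree forms}. They vanish when all $A_j$ have degree less than $D$. We call the $C_\tau$ with $0\le\tau<T$ the \emph{order forms}. They vanish when $R$ has a zero of order at least $T$ at the origin.

\section{Determinant}

\begin{lemma}\label{zero}
The degree forms and the order forms together span the dual space of $V$.
\end{lemma}

\begin{proof}
Suppose that all of them vanish at some $\mathbf w\ne0$. By \eqref{jets}, the set $J=\{j:A_j\ne0\}$ is not empty. Put $s=|J|$. The functions $f_j$, $j\in J$, are linearly independent over $\C$, since the $\gamma_j$ are distinct. Their Wronskian is thus an exponential times a non-zero polynomial $\Omega$ of degree at most $s(D-1)$.

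The combination $R=\sum_je^{\gamma_j}f_j$ vanishes to order at least $T$ at $z=0$. So $\Omega$ vanishes there to order at least $T-s+1$.

By \eqref{jets}, the vectors $(f_j^{(\nu)}(1))_j$ with $\nu<S$ lie in $W_J$. As $W$ is balanced, $W_J$ has codimension $c\ge\rho s$ in $K^J$. Hence $c$ independent combinations of the $f_j$ vanish to order at least $S$ at $z=1$. So $\Omega$ vanishes there to order at least $c(S-s+1)\ge\rho s(S-N)$.

Comparing with the degree gives $T-s+1+\rho s(S-N)\le s(D-1)$. Thus $D>T/s+\rho(S-N)$, which contradicts \eqref{defD} because $s\le N$.
\end{proof}

Select a maximal linearly independent family of degree forms. By Lemma \ref{zero}, it can be completed to a basis of the dual of $V$ by order forms $C_{\tau_1},\ldots,C_{\tau_t}$. We have $t\ge\dim V-N(L-D)=N(D-\rho S)$. Together with \eqref{defD} and $\rho N^2+N\le N^2$, this gives
\begin{equation}\label{sizet}
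D-\frac tN\le\rho S,\qquad T-N^2\le t\le T.
\end{equation}
Degree forms exist only if $L=S$, and then $\dim V=kS$. So at most $kS$ of them are selected, and each has $a<S$.

Fix a basis of $W$, with vector of minors $\mathbf p$. It gives a basis of $V$ when used for each $\nu<S$, together with the standard basis of $K^N$ for each $\nu\ge S$. Let $\Delta\in K\setminus\{0\}$ be the determinant of the selected forms in this basis.

For a place $v$, let $\Delta_v$ be the same determinant computed with a basis of $W$ adapted to $v$. If $v$ is Archimedean, we embed $K$ in $\C$ accordingly and take an orthonormal basis of the complex span of $W$. If $v$ is finite, we take a basis of the module of $v$-integral vectors in $W\otimes K_v$. In both cases $|\Delta|_v=|\Delta_v|_v\|\mathbf p\|_v^S$. The product formula becomes
\begin{equation}\label{product}
S\log H(W)+\sum_vn_v\log|\Delta_v|_v=0.
\end{equation}

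\section{Denominators}

\begin{lemma}\label{finite}
We have
\[
\sum_{v\nmid\infty}n_v\log|\Delta_v|_v\le\rho ST\log T+(kS^2+3T^2)\log G.
\]
\end{lemma}

\begin{proof}
Let $v$ lie over the prime $p$. Every degree form is a combination of the selected ones. So $\Delta_v$ does not change if we restrict the second sum in \eqref{defC} to $a<D$. Denote the restricted sum by $E_{b,j}$; it is zero for $b\ge D$.

Expand $\Delta_v$ by multilinearity in the $t$ order forms, first in terms of the $E_{b,j}$ and then in terms of the $B_{a,j}$. We get a sum of terms
\begin{equation}\label{terms}
\pm\prod_{i=1}^t\binom{\tau_i}{b_i}\frac{\gamma_{j_i}^{\tau_i-b_i}}{(a_i-b_i)!}\cdot
\det\bigl(\text{selected degree forms},B_{a_1,j_1},\ldots,B_{a_t,j_t}\bigr)
\end{equation}
with $0\le b_i\le a_i<D$ and $b_i\le\tau_i$. Since the determinant is alternating, we may assume that the pairs $(b_i,j_i)$ are distinct, and that the pairs $(a_i,j_i)$ are distinct.

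Each integer then occurs at most $N$ times among the $b_i$, and at most $N$ times among the $D-1-a_i$. So both $\sum b_i$ and $\sum(D-1-a_i)$ are at least
\[
\sum_{i=0}^{t-1}\Bigl\lfloor\frac iN\Bigr\rfloor\ge\frac{t^2}{2N}-\frac t2.
\]
By \eqref{sizet}, it follows that
\[
\sum_{i=1}^t(a_i-b_i)\le t\Bigl(D-\frac tN\Bigr)\le\rho ST.
\]
The exponent of $p$ in $u!$ is at most $u/(p-1)$, and it is zero if $p>u$. The factorials in \eqref{terms} therefore contribute at most $p^{\rho ST/(p-1)}$ to the $v$-adic absolute value if $p\le T$, and nothing if $p>T$.

By \eqref{defB}, the form $q^aB_{a,j}$ has $v$-integral coefficients in the adapted basis. So the rest of \eqref{terms} becomes $v$-integral after multiplication by $q^{kS^2+2T^2}$. Summing over $v$, we obtain the upper bound
\[
\rho ST\sum_{p\le T}\frac{\log p}{p-1}+(kS^2+2T^2)\log G.
\]
Now $\sum_{p\le T}(\log p)/p<\log T$ by \cite[(3.24)]{RS}, and $\sum_p(\log p)/(p(p-1))<1$. The claim follows because $\rho ST\le T^2\log G$.
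\end{proof}

\section{Archimedean estimates}\label{sec:arch}

At an Archimedean place, we give the complexification of $V$ its Euclidean norm, and linear forms their operator norm. By \eqref{defB} we have $\|B_{a,j}\|\le G^a$. We shall use repeatedly that $Ne^G\le e^{2G}\le e^T$.

\begin{lemma}\label{archtrivial}
For every Archimedean place $v$ we have $\log|\Delta_v|_v\le(kS^2+3T^2)\log G$.
\end{lemma}

\begin{proof}
By \eqref{defC}, the form $A_j^{(b)}(0)$ has norm at most $G^be^G$. Hence
\[
\|C_\tau\|\le Ne^G(2G)^\tau\le(2eG)^T\le G^{3T}.
\]
The norms of the selected degree forms have product at most $G^{kS^2}$. Apply Hadamard's inequality.
\end{proof}

\begin{lemma}\label{archsmall}
If $\eta(W)\le T^{-S-T}$, then
\[
\log|\Delta_{v_0}|\le(kS^2+7T^2)\log G-ST\log T.
\]
\end{lemma}

\begin{proof}
Consider the complex linear forms $\Phi_\nu=R^{(\nu)}(1)$, $\nu\ge0$. Leibniz's rule gives
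\[
\|\Phi_\nu\|\le Ne^G(2G)^\nu\le e^T(2G)^\nu.
\]
For $\nu<S$ we have $\|\Phi_\nu\|=\eta(W)$, by \eqref{jets}. Put $x=4G/T$, so that $1/T<x<1$. Put also $\nu^*=\nu$ for $\nu\ge S$, and $\nu^*=S+T$ for $\nu<S$. The two estimates combine to
\begin{equation}\label{Phi}
T^{-\nu}\|\Phi_\nu\|\le e^T2^{-\nu}x^{\nu^*}\qquad(\nu\ge0).
\end{equation}

By Taylor's formula at $z=1$,
\[
C_\tau=\sum_{\nu\ge\tau}\frac{(-1)^{\nu-\tau}}{(\nu-\tau)!}\Phi_\nu,
\qquad\text{where}\quad\frac1{(\nu-\tau)!}\le e^TT^{\tau-\nu}.
\]
Insert these absolutely convergent series in $\Delta_{v_0}$ and expand. Only tuples of distinct indices $\nu_1,\ldots,\nu_t$ contribute. For such a tuple, $t\le T$ implies
\[
\nu_1^*+\ldots+\nu_t^*\ge tS+\frac{t(t-1)}2.
\]
The $\tau_i$ are distinct and less than $T$, so
\[
\tau_1+\ldots+\tau_t\le t(T-t)+\frac{t(t-1)}2.
\]
Hadamard's inequality, \eqref{Phi} and $\sum_\nu2^{-\nu}=2$ now give
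\[
|\Delta_{v_0}|\le G^{kS^2}(2e^{2T})^t\,T^{t(T-t)+t(t-1)/2}\,x^{tS+t(t-1)/2}.
\]
Taking logarithms and using $S,t\le T$, we get
\[
\log|\Delta_{v_0}|\le kS^2\log G+T(2T+\log2)+\tfrac32T^2\log(4G)-t\bigl(S-(T-t)\bigr)\log T.
\]
As $G\ge3$, the second and third terms add up to at most $6T^2\log G$. By \eqref{sizet},
\[
t\bigl(S-(T-t)\bigr)\ge(T-N^2)(S-N^2)\ge ST-2N^2T.
\]
Finally, $2N^2T\log T\le T^2$, because $N^2\le T^{1/4}$ and $T\ge3^8$.
\end{proof}

\section{Measure}

\begin{proof}[Proof of Proposition \ref{criterion}]
By Lemma \ref{reduction} we may assume that $W$ is balanced. Insert Lemmas \ref{finite}, \ref{archtrivial} and \ref{archsmall} in \eqref{product}. Since $n_{v_0}=1/\delta$, this gives
\[
0\le S\log H(W)+\Bigl(\rho-\frac1\delta\Bigr)ST\log T+(2kS^2+10T^2)\log G.
\]
As $1/\delta-\rho=\beta/\delta$, division by $S$ yields \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
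Put $\Lambda=\sqrt k+4/\eps$. Let $T$ be the least positive integer with
\begin{equation}\label{choiceT}
\Bigl(1-\frac\eps3\Bigr)\frac\beta\delta\,T\log T>\log\HH,
\end{equation}
and put $S=\lceil T/\Lambda\rceil$. We have $T\log T>\log\HH$ and $\log\log\HH>200$. Therefore
\begin{equation}\label{logT}
\log T\ge\frac9{10}\log\log\HH\ge\frac{40\delta}{\beta\eps}\Lambda\log G.
\end{equation}
In particular $T\ge G^{40\Lambda}$. This implies $T\ge G^8$, $T\ge60/\eps$ and $N^2\le S\le T$.

Since $k\le\Lambda^2$, we have $2kS\le3\Lambda T$. Also $10T^2/S\le10\Lambda T$. By \eqref{logT},
\[
\Bigl(2kS+\frac{10T^2}S\Bigr)\log G\le13\Lambda T\log G\le\frac\eps3\cdot\frac\beta\delta\,T\log T.
\]
In view of \eqref{choiceT}, inequality \eqref{keyineq} fails. Hence $\eta(W)>T^{-S-T}$.

We have $S+T\le(1+\eps/4+1/T)T$ and $T\log T\le(1+3/T)(T-1)\log(T-1)$. Moreover,
\[
\Bigl(1+\frac\eps4+\frac1T\Bigr)\Bigl(1+\frac3T\Bigr)\le1+\frac\eps4+\frac5T\le1+\frac\eps3.
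\]
The minimality of $T$ now gives
\[
(S+T)\log T\le\frac{1+\eps/3}{1-\eps/3}\cdot\frac\delta\beta\log\HH\le(1+\eps)\frac\delta\beta\log\HH.
\qedhere
\]
\end{proof}

We now pass from subspaces to polynomials. Let $\alpha_1,\ldots,\alpha_n\in K$ be linearly independent over $\Q$. Let $\Gamma\ge1$ be an upper bound for some common denominator of the $\alpha_i$ and for the moduli of all their conjugates. For a polynomial $P$, write $\|P\|$ for the Euclidean norm of its coefficient vector, and $P(e^\alpha)$ for $P(e^{\alpha_1},\ldots,e^{\alpha_n})$.

Given integers $r_i>d_i\ge1$, put $N=\prod r_i$ and $k=\prod(r_i-d_i)$. Identify $K^N$ with the space of polynomials of degree less than $r_i$ in each $X_i$. As the $\gamma_j$ we take the $N$ distinct numbers $a_1\alpha_1+\ldots+a_n\alpha_n$ with $0\le a_i<r_i$. The linear form $\sum x_je^{\gamma_j}$ is then evaluation at $(e^{\alpha_1},\ldots,e^{\alpha_n})$.

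\begin{lemma}\label{multiples}
Every $G\ge\max\{3,\Gamma N\}$ is admissible. Let $P\in\Z_K[X_1,\ldots,X_n]$ be non-zero with $\deg_{X_i}P\le d_i$. Let $W$ be the space of products $PQ$ with $\deg_{X_i}Q<r_i-d_i$ for all $i$. Then $\dim W=k$, and
\[
H(W)\le\max_\sigma\|\sigma P\|^k,\qquad \eta(W)\le e^{2\Gamma N}\frac{|P(e^\alpha)|}{\|P\|},
\]
where $\sigma$ runs through the embeddings of $K$ in $\C$.
\end{lemma}

\begin{proof}
Since $\sum(r_i-1)\le N-1$, the conjugates of the $\gamma_j$ have modulus at most $\Gamma(N-1)\le G-1$. This gives the first claim.

The products of $P$ by the $k$ allowed monomials form a basis of $W$ with integral coordinates. The bound for $H(W)$ follows from Hadamard's inequality.

The Mahler measure $M$ is multiplicative. It satisfies $M(F)\le\|F\|\le2^uM(F)$, where $u$ is the sum of the partial degrees of $F$; see \cite{Mahler62}. For complex $Q$ with the allowed degrees, we therefore have $\|P\|\,\|Q\|\le2^{N-1}\|PQ\|$. Also $|Q(e^\alpha)|\le\sqrt N\,e^{\Gamma N}\|Q\|$. The bound for $\eta(W)$ follows, because $2^{N-1}\sqrt N\le e^N$.
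\end{proof}

Theorem \ref{thm:e} is the case $K=\Q$, $\alpha=\Gamma=1$ of the next result. To obtain \eqref{newbound}, take for $\eps$ the maximum occurring there. Each of $500\sqrt m\,\eps^{-3/2}$ and $13000\,\eps^{-3}$ is then at most $\ell/2$.

\begin{theorem}\label{thm:powers}
Let $K$ be $\Q$ or an imaginary quadratic field. Let $\alpha\in K\setminus\{0\}$, with $\Gamma$ as above. Let $m\ge1$, $0<\eps\le1$ and
\[
\log\log H\ge\bigl(500\sqrt m\,\eps^{-3/2}+13000\,\eps^{-3}\bigr)\log(3\Gamma m).
\]
Then
\[
|\lambda_0+\lambda_1e^\alpha+\ldots+\lambda_me^{m\alpha}|>H^{-(1+\eps)m}
\]
for all $\lambda_0,\ldots,\lambda_m\in\Z_K$, not all zero, with $|\lambda_1|,\ldots,|\lambda_m|\le H$.
\end{theorem}

\begin{proof}
Let $P=\sum\lambda_jX^j$. We may assume that $|P(e^\alpha)|\le1$. Then $|\lambda_0|\le1+me^{\Gamma m}H$, so
\[
1\le\|P\|\le e^{3\Gamma m}H.
\]
Apply Lemma \ref{multiples} with $n=1$, $d_1=m$, $k=\lceil\eps m/3\rceil$ and $N=m+k\le2m$. We may take $G=3\Gamma m$. Here $\delta=1$ and $\beta=k/N\ge\eps/4$.

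Put $Y=\max\{\|P\|,\sqrt H\}$ and $\HH=Y^k$, so that $\HH\ge H(W)$. Since $\sqrt k\le\sqrt{\eps m/3}+1$, we have
\[
\frac{720}{\eps^2}\Bigl(\sqrt k+\frac{16}\eps\Bigr)\log G
\le\bigl(416\sqrt m\,\eps^{-3/2}+12240\,\eps^{-3}\bigr)\log G
\le\log\log H-\log2\le\log\log\HH.
\]
So Theorem \ref{thm:main} applies with $\eps/4$ in place of $\eps$. With $\mu=(1+\eps/4)N$, we obtain
\[
|P(e^\alpha)|>e^{-4\Gamma m}\|P\|\,Y^{-\mu}.
\]
If $Y=\|P\|$, then $\|P\|Y^{-\mu}\ge(e^{3\Gamma m}H)^{1-\mu}$. Otherwise $\|P\|Y^{-\mu}\ge H^{-\mu/2}\ge H^{1-\mu}$, because $\mu\ge2$. Furthermore,
\[
\mu-1=m+(k-1)+\frac{\eps N}4\le\Bigl(1+\frac{5\eps}6\Bigr)m\le2m.
\]
In both cases we get
\[
|P(e^\alpha)|>e^{-10\Gamma m^2}H^{-(1+5\eps/6)m}.
\]
The hypothesis implies $\log H\ge60\Gamma m/\eps$, which completes the proof.
\end{proof}

\section{Polynomials in several variables}

We return to an arbitrary number field $K$, with $\alpha_1,\ldots,\alpha_n$ and $\Gamma$ as before Lemma \ref{multiples}.

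\begin{theorem}\label{thm:LWexplicit}
Let $d_1,\ldots,d_n$ be positive integers and put $N=(2\delta n)^nd_1\cdots d_n$. Suppose that
\[
\log\log H\ge450\,\delta\sqrt N\log(2\Gamma N).
\]
Let $P\in\Z_K[X_1,\ldots,X_n]$ be non-zero with $\deg_{X_i}P\le d_i$, and let all conjugates of its coefficients have modulus at most $H$. Then
\[
|P(e^{\alpha_1},\ldots,e^{\alpha_n})|>H^{-6\delta N}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{multiples} with $r_i=2\delta nd_i$ and $G=2\Gamma N$. Then
\[
\frac kN=\Bigl(1-\frac1{2\delta n}\Bigr)^n\ge1-\frac1{2\delta},
\]
so $\beta\ge1/2$. Take $\eps=1$ and $\HH=(NH)^k\ge H(W)$. Since $90\delta(\sqrt k+4)\le450\delta\sqrt N$, Theorem \ref{thm:main} gives $\eta(W)>(NH)^{-4\delta N}$.

A non-zero coefficient of $P$ has norm at least $1$ in absolute value, and $[K:\Q]\le2\delta$. Hence $\|P\|\ge H^{-2\delta}\ge H^{-\delta N}$. It follows that
\[
|P(e^\alpha)|>e^{-2\Gamma N}N^{-4\delta N}H^{-5\delta N}\ge H^{-6\delta N},
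\]
where the last step uses $\log H\ge2\Gamma+4\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LW}]
Take $K=\Q(\alpha_1,\ldots,\alpha_n)$ and $d_1=\ldots=d_n=d$, so that $N=(2\delta nd)^n$. Apply Theorem \ref{thm:LWexplicit} with $H$ replaced by the number $H'$ defined by
\[
\log H'=\log H+\exp\bigl(450\,\delta\sqrt N\log(2\Gamma N)\bigr).
\]
This gives the result with $c_1=6\delta(2\delta n)^n$ and an effective $c_2$.
\end{proof}

\end{document}
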